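# The dilute expansion of the effective conductivity: sharp radius of convergence, uniformly in the interfacial resistance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalla Riva and Musolino proved that the effective conductivity of a periodic composite, with inclusions of size $\epsilon$ and interfacial resistance $\rho(\epsilon)$, is analytic in $(\epsilon,\epsilon/\rho)$ for sufficiently small $\epsilon$, provided $\epsilon/\rho(\epsilon)$ has a finite limit. We remove the hypothesis on $\rho$, allow Lipschitz inclusions and arbitrary lattices, and obtain an explicit disc of convergence. In the plane its radius is the shortest period divided by the diameter of the inclusion, and this is sharp. In every dimension the effective conductivity has nonnegative real part on the disc, which yields universal bounds for all Taylor coefficients. For the cubic array of spheres, the series converges up to touching for every contrast and every resistance.

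## 1. Introduction

### 1.1. Setting

Let $n\ge2$. Let $L\subset\mathbb R^n$ be a lattice with covolume $V$, whose shortest nonzero vector has length $\ell$. Let $\Omega$ be a bounded connected Lipschitz domain with connected exterior and diameter $d$. We rescale the array $\epsilon\Omega+L$ to $\Omega+\epsilon^{-1}L$. For $0<\epsilon<\ell/d$, the set $\overline\Omega$ embeds in the torus $\mathbb T_\epsilon=\mathbb R^n/\epsilon^{-1}L$.

Fix $\sigma\in(0,\infty)$ and $f,g\in H^{-1/2}(\partial\Omega)$ with $\langle f,1\rangle=0$. Given $\xi\in\mathbb R^n$ and $r\in(0,\infty]$, we seek $u$, equal to $u^+$ in the inclusions and to $u^-$ outside, such that $u-\xi\cdot x$ is periodic, $u^\pm$ are harmonic, and
$$
\partial_\nu u^--\sigma\partial_\nu u^+=f,\qquad \sigma\partial_\nu u^++r(u^+-u^-)=g\quad\text{on }\partial\Omega. \tag{1}
$$
For $r=\infty$ (perfect contact) the last condition means $u^+=u^-$. Define a matrix $M$ and a vector $N$ by
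$$
\frac{\epsilon^n}{V}\Big(\sigma\int_\Omega\nabla u^++\int_{\mathbb T_\epsilon\setminus\Omega}\nabla u^-+\langle f,x\rangle\Big)=M(\epsilon,r)\xi+N(\epsilon,r). \tag{2}
$$
Thus $M$ is the classical effective conductivity, and $N$ is linear in $(f,g)$.

To recover the notation of [1], put $\sigma=\lambda^+/\lambda^-$ and divide $f,g$ by $\lambda^-$. Then
$$
\lambda^{\rm eff}_{kj}[\epsilon]=\lambda^-\,(M_{kj}+N_k)\Big(\epsilon,\frac{\epsilon}{\lambda^-\rho(\epsilon)}\Big). \tag{3}
$$

### 1.2. Previous results

The main theorem of Dalla Riva and Musolino [1, Theorem 8.1] assumes that $L$ is rectangular, $\Omega$ is $C^{1,\alpha}$, and $\epsilon/\rho(\epsilon)\to r_*<\infty$. It states that
$$\lambda^{\rm eff}[\epsilon]=\lambda^-I+\epsilon^n\Lambda[\epsilon,\epsilon/\rho(\epsilon)],$$
with $\Lambda$ real analytic in an unspecified neighbourhood of $(0,r_*)$. Section 9 of [1] raises two further problems: other regimes of $\rho$, and analyticity in $\epsilon^2$ when $n=2$ and $\rho$ is proportional to $1/\epsilon$.

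Dalla Riva, Musolino and Pukhtaievych [2] determined the series coefficients, and Pukhtaievych [3] treated perfect contact. Pertinand [4] presented an analyticity theorem for dilated random arrays. These results also concern sufficiently small $\epsilon$. Fukushima, Ji and Kang [5] study vanishing resistance for a fixed finite family of perfect conductors.

More is known for discs, starting with Rayleigh [6]. Drygaś and Mityushev [7] obtained series in $\epsilon^2$ with imperfect contact. Godin [8] gave an explicit sufficient condition for convergence, which depends on the contrast. Gluzman, Mityushev, Nawalaniec and Starushenko [9] estimated the radius of convergence numerically for the hexagonal array, and found it close to the touching value. Expansions in the *contrast* at fixed geometry, which are different series, are known to converge for non-overlapping planar inclusions [10].

I am not aware of an earlier sharp radius for general shapes, or of coefficient bounds uniform in the resistance.

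### 1.3. New results

Let $d'$ be the diameter of the smallest ball containing $\Omega$. Then $d'\ge d$, with equality if $\Omega$ is centrally symmetric. Put
$$
\theta=\max\Big\{1,\frac{(n-1)(\sigma-1)}{\sigma+n-1}\Big\},\qquad
\epsilon_*=\begin{cases}\ell/d,&n=2,\\ \theta^{-1/n}\,\ell/d',&n\ge3.\end{cases}
$$
For $n\ge3$ we have $\epsilon_*=\ell/d'$ whenever $\sigma\le 2(n-1)/(n-2)$, and always $\theta^{-1/n}\ge(n-1)^{-1/n}>3/4$. Write $\mathbb D=\{\epsilon\in\mathbb C:|\epsilon|<\epsilon_*\}$ and $t=|\epsilon|/\epsilon_*$.

**Theorem 1.** *The functions $M$ and $N$ extend to $\mathbb D\times[0,\infty]$ with the following properties.*

*(a) The functions $\epsilon^{-n}(M-I)$ and $\epsilon^{-n}N$ are continuous on $\mathbb D\times[0,\infty]$ and holomorphic in $\epsilon$. They are jointly holomorphic on a neighbourhood of $\mathbb D\times[0,\infty)$ in $\mathbb C^2$.*

*(b) We have $\operatorname{Re}\langle M(\epsilon,r)\xi,\xi\rangle\ge0$ for all $\xi\in\mathbb C^n$. Writing $M=I+\sum_{m\ge n}C_m(r)\epsilon^m$, we have, for all $r\in[0,\infty]$ and $k\ge n$,*
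$$
\|C_m(r)\|\le 2\epsilon_*^{-m},\qquad \Big\|M(\epsilon,r)-I-\sum_{n\le m<k}C_m(r)\epsilon^m\Big\|\le\frac{2t^k}{1-t}.
$$

*(c) We have $|N|\le C(\Omega,L)\,(\|f\|_{H^{-1/2}}+\|g\|_{H^{-1/2}})\,t^n/(1-t)$.*

*(d) Only the powers $\epsilon^{nj+2i}$ with $j\ge1$, $i\ge0$ occur in $M-I$ and $N$. In even dimensions, $M$ and $N$ are therefore functions of $\epsilon^2$.*

Through (3), Theorem 1 applies to **every** positive function $\rho$ and every $\epsilon\in(0,\epsilon_*)$. It contains the analyticity theorem of [1], and it covers the cases where $\epsilon/\rho(\epsilon)$ diverges or oscillates. Parts (a) and (d) answer the $\epsilon^2$ question of [1] for all shapes and all $f,g$.

For the cubic lattice the factor $\theta$ can be removed.

**Theorem 2.** *Let $n=3$, $L=\ell\mathbb Z^3$ and $\Omega=-\Omega$. For every $\sigma$, parts (a), (c) and (d) of Theorem 1 hold with $\epsilon_*=\ell/d$, and*
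$$\|M(\epsilon,r)-I\|\le\frac\pi2\,\frac{t^3}{1-t^3}.$$
*In particular, the series for the cubic array of spheres converges for all radii below touching.*

The last theorem shows that the limitations in Theorem 1 are real.

**Theorem 3.** *Let $\Omega$ be the unit ball, so that the inclusions touch at $\epsilon=\ell/2$.*

*(a) Let $n=2$ and let $L$ be rectangular or hexagonal. The radius of convergence of $M(\cdot,r)$ is exactly $\ell/2$ if $r=\infty$ and $\sigma\ne1$, or if $1/\sigma+1/r>1$. For each $\sigma$, it is exactly $\ell/2$ for almost every $r$.*

*(b) For $n=3$ there are a rectangular lattice and a contrast $\sigma$ for which the radius of convergence of $M(\cdot,\infty)$ is less than $\ell/2$.*

*(c) For every $n$, $L$ and $\sigma$, the function $(\epsilon,\tau)\mapsto M(\epsilon,1/\tau)$ has no real analytic extension to a neighbourhood of $(0,0)$.*

Thus the planar radius is optimal, and the factor $\theta^{-1/n}$ cannot be omitted for general lattices, although I do not claim that it is the best factor. Part (c) shows that the literal analogue of the theorem of [1] is false when $r_*=\infty$.

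**Method.** We replace the implicit function theorem by energy inequalities that remain valid for complex $\epsilon$. The projection formalism is that of Golden and Papanicolaou [11], and the Cayley transform in §3 is that of Eyre and Milton [12]. In those works the variable is the contrast, whereas here it is the size. Separating one inclusion from its interaction with the lattice goes back to [6].

## 2. Reduction to an operator equation

For a bounded Lipschitz domain $U$, let $\mathcal H(U)\subset L^2(U;\mathbb C^n)$ be the closed subspace of gradients of harmonic functions. Fields on $U$ are extended by zero. Let $\iota:\mathbb C^n\to\mathcal H(U)$ be the inclusion of constant fields, so that $\iota^*p=\int_Up$.

### 2.1. The lattice

Let $\Gamma$ be the orthogonal projection of $L^2(\mathbb R^n;\mathbb C^n)$ onto gradient fields. Let $\Gamma_\epsilon$ be the orthogonal projection of $L^2(\mathbb T_\epsilon;\mathbb C^n)$ onto gradients of periodic functions. For $0<\epsilon<\ell/\operatorname{diam}U$ put
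$$Kp=(\Gamma p)|_U,\qquad K_\epsilon p=(\Gamma_\epsilon p)|_U .$$
Both operators are self-adjoint and preserve $\mathcal H(U)$. Since periodic gradients are orthogonal to constants,
$$
0\le K_\epsilon\le 1-\frac{\epsilon^n}{V}\,\iota\iota^*. \tag{4}
$$

Let $S$ be the fundamental solution of $\Delta$, and let $S_L$ be periodic with $\Delta S_L=\sum_{z\in L}\delta_z-1/V$. The function $R=S_L-S$ is even and satisfies $\Delta R=-1/V$ in $|x|<\ell$. There it is a sum of homogeneous polynomials $R_m$ of even degree $m$, harmonic for $m\neq2$. The sum converges absolutely and locally uniformly, with all derivatives.

The projection $\Gamma$ is convolution with $\nabla^2S$, and $\Gamma_\epsilon$ is convolution with $\epsilon^n(\nabla^2S_L)(\epsilon\,\cdot)$. Hence
$$
K_\epsilon=K-B(\epsilon),\qquad B(\epsilon)=\sum_{m=2,4,\dots}\epsilon^{n+m-2}B_m, \tag{5}
$$
where
$$B_mp(x)=-\int_U\nabla^2R_m(x-y)p(y)\,dy.$$
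Each $B_m$ is self-adjoint, of finite rank, and has range in $\mathcal H(U)$. The series converges in norm for complex $|\epsilon|<\ell/\operatorname{diam}U$, and we use it to define $K_\epsilon$ there.

### 2.2. The interface

Take $U=\Omega$ and write $[u]=u^+-u^-$. The weak form of (1) is
$$
\sigma\int_\Omega\nabla u^+\!\cdot\nabla\varphi^++\int_{\mathbb T_\epsilon\setminus\Omega}\nabla u^-\!\cdot\nabla\varphi^-+r\int_{\partial\Omega}[u][\varphi]=\langle g,[\varphi]\rangle-\langle f,\varphi^-\rangle \tag{6}
$$
for all periodic, piecewise $H^1$ functions $\varphi$. If $r=\infty$, we require $[u]=[\varphi]=0$. The Lax–Milgram lemma gives a solution, unique up to a constant.

Let $0<s_1\le s_2\le\cdots$ be the nonzero Steklov eigenvalues of $\Omega$. Choose real eigenfunctions $\varphi_i$, so that
$$\int_\Omega\nabla\varphi_i\cdot\nabla\psi=s_i\int_{\partial\Omega}\varphi_i\psi\qquad(\psi\in H^1(\Omega)),$$
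normalized so that the $\nabla\varphi_i$ form an orthonormal basis of $\mathcal H(\Omega)$. Define
$$
A_r\nabla\varphi_i=\frac{\sigma r}{r+\sigma s_i}\nabla\varphi_i,\qquad A_\infty=\sigma .
$$
The family $A_r$ is holomorphic on $\mathbb C\setminus(-\infty,-\sigma s_1]$ and strongly continuous on $[0,\infty]$. It satisfies $0\le A_r\le\sigma$ for $r\in[0,\infty]$, and $\operatorname{Re}A_r\ge0$ for $\operatorname{Re}r>0$.

Let $\mathbf f,\mathbf g\in\mathcal H(\Omega)$ be the fields whose normal components are $f$ and the mean-zero part of $g$. Put $j_r=\mathbf f+(1-A_r/\sigma)\mathbf g$. Then $\|j_r\|\le\|\mathbf f\|+\|\mathbf g\|$ for $r\in[0,\infty]$.

Let $v$ be the harmonic extension of $u^-|_{\partial\Omega}$ into $\Omega$, and set
$$E=\nabla v,\qquad J=\sigma\nabla u^++\mathbf f,\qquad p=J-E .$$
Testing (6) with $(\varphi^+,\varphi^-)=(\varphi_i,0)$ gives
$$\sigma u_i+(r/s_i)(u_i-E_i)=\mathbf g_i$$
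for the coordinates of $\nabla u^+$, $E$ and $\mathbf g$. Thus $J=A_rE+j_r$. This also holds for $r=\infty$.

Let $\tilde u$ equal $v$ in $\Omega$ and $u^-$ outside. Testing (6) with functions without a jump shows that $\nabla\tilde u+p$ is divergence free on $\mathbb T_\epsilon$. Hence $\nabla\tilde u=\xi-\Gamma_\epsilon p$, and so $E=\iota\xi-K_\epsilon p$. The left side of (2) is the mean of $\nabla\tilde u+p$. With
$$P(\epsilon,r)=1+(A_r-1)K_\epsilon\quad\text{on }\mathcal H(\Omega),$$
we have proved
$$
P(\epsilon,r)p=(A_r-1)\iota\xi+j_r,\qquad M\xi+N=\xi+\frac{\epsilon^n}{V}\iota^*p. \tag{7}
$$
We use (7) to define $M$ and $N$ wherever $P$ is invertible.

**Lemma 4.** *There is $\delta=\delta(\Omega)>0$ such that $\delta\le K\le1-\delta$ on $\mathcal H(\Omega)$.*

*Proof.* By Sobolev extension, each $p\in\mathcal H(\Omega)$ extends to a gradient field $p_1$ on $\mathbb R^n$ with $\|p_1\|\le C\|p\|$. It also extends to a divergence-free field $p_2$ with $\|p_2\|\le C\|p\|$. To construct $p_2$, solve the Neumann problem with data $p\cdot\nu$ in a large ball minus $\overline\Omega$, with zero flux through the outer sphere. Then
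$$\|p\|^2=\langle\Gamma p,p_1\rangle=\langle(1-\Gamma)p,p_2\rangle .$$
So both $\langle Kp,p\rangle=\|\Gamma p\|^2$ and $\langle(1-K)p,p\rangle=\|(1-\Gamma)p\|^2$ are at least $C^{-2}\|p\|^2$. ∎

Sections 3 and 4 prove the following key estimate.

**Proposition 5.** *For $(\epsilon,r)\in\mathbb D\times[0,\infty]$, the operator $P(\epsilon,r)$ is invertible, $\|P^{-1}\|\le C(\Omega)/(1-t)$, and $\operatorname{Re}\langle M\xi,\xi\rangle\ge0$ for all $\xi\in\mathbb C^n$.*

*Proof of Theorem 1 from Proposition 5.* The family $P$ is strongly continuous on $\mathbb D\times[0,\infty]$ and has locally bounded inverse. Hence $P^{-1}$ is strongly continuous. Invertibility is an open condition, and inversion preserves holomorphy. Thus (7) gives (a) and (c). Expanding $P^{-1}$ about $\epsilon=0$ in powers of $B(\epsilon)$ gives (d).

For (b), fix $0<a<\epsilon_*$ and let $H(\phi)$ be the Hermitian part of $M(ae^{i\phi},r)$. It is nonnegative and has mean $I$. Moreover
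$$a^mC_m=\frac1\pi\int_0^{2\pi}H(\phi)e^{-im\phi}\,d\phi .$$
The Cauchy–Schwarz inequality gives $a^m|\langle C_m\xi,\eta\rangle|\le2|\xi||\eta|$. Let $a\uparrow\epsilon_*$ and sum the geometric tail. ∎

## 3. Proposition 5 in the plane

The idea is that a complex value of $\epsilon$ corresponds to two oppositely rotated real lattices. In this section we allow $\operatorname{Re}r>0$ as well as $r\in[0,\infty]$.

Identify $\mathbb R^2$ with $\mathbb C$, and use the unitary coordinates $p_\pm=(p_1\pm ip_2)/\sqrt2$ for fields. Let $L'$ be a lattice of covolume $V'$ whose nonzero vectors are longer than $d$. On $\mathbb C/L'$ consider the Fourier multipliers with symbols $k/\bar k$ and $\bar k/k$, both set to zero at $k=0$. Let $\mathcal B^+_{L'}$ and $\mathcal B^-_{L'}$ be their compressions to $L^2(\Omega)$. Parseval's identity gives, for a constant $\alpha$ and $b\in L^2(\Omega)$,
$$
\|\alpha-\mathcal B^\pm_{L'}b\|^2_{L^2(\Omega)}\le V'|\alpha|^2+\|b\|^2-\frac1{V'}\Big|\int_\Omega b\Big|^2. \tag{8}
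$$

Put $W(\epsilon)=2K_\epsilon-1$. We claim that, for complex $0<|\epsilon|<\ell/d$,
$$
W(\epsilon)=X_\epsilon-\frac{\epsilon^2}{V}\iota\iota^*,\qquad X_\epsilon=\begin{pmatrix}0&\mathcal B^+_{L/\bar\epsilon}\\ \mathcal B^-_{L/\epsilon}&0\end{pmatrix}. \tag{9}
$$
For $\epsilon>0$, this is the symbol $2kk^T/|k|^2-I$ written in the new coordinates, together with the zero mode. It remains to show that $X_\epsilon$ is holomorphic.

Let $R_{L'}=S_{L'}-S$ and $F_{L'}=4\partial_z^2R_{L'}$. Since $\Delta R_{L'}$ is constant, $F_{L'}$ is holomorphic near $\{|z|\le d\}$. In the new coordinates,
$$2\nabla^2R_{L'}=\begin{pmatrix}-1/V'&\overline{F_{L'}}\\ F_{L'}&-1/V'\end{pmatrix}.$$
Rotation and scaling give $F_{L/\epsilon}(z)=\epsilon^2F_L(\epsilon z)$ for complex $\epsilon$. So the two off-diagonal entries of $X_\epsilon-(2K-1)$ have kernels
$$\epsilon^2\,\overline{F_L(\bar\epsilon(z-w))}\qquad\text{and}\qquad \epsilon^2F_L(\epsilon(z-w)).$$
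Both are holomorphic in $\epsilon$, which proves (9).

The lattices $L/\epsilon$ and $L/\bar\epsilon$ have the same covolume $V'=V/|\epsilon|^2$. For $\alpha\in\mathbb C^2$, $b\in\mathcal H(\Omega)$ and $\beta=(\epsilon^2/V)\iota^*b$, inequality (8) therefore gives
$$
\|\iota\alpha-X_\epsilon b\|^2\le\|b\|^2+V'\big(|\alpha|^2-|\beta|^2\big). \tag{10}
$$

**Invertibility.** Taking $\alpha=\beta$ in (10) shows that $\|W(\epsilon)\|\le1$. Lemma 4 gives $\|W(0)\|\le1-2\delta$. For unit vectors $b,b'\in\mathcal H(\Omega)$, apply Harnack's inequality to the nonnegative harmonic function $1-\operatorname{Re}\langle W(\epsilon)b,b'\rangle$. This yields $\|W(\epsilon)\|\le1-\delta(1-t)$. Now
$$
P=\tfrac12(A_r+1)\big[1+(A_r+1)^{-1}(A_r-1)W(\epsilon)\big].
$$
Since $\operatorname{Re}A_r\ge0$, both $(A_r+1)^{-1}$ and $(A_r+1)^{-1}(A_r-1)$ are contractions. Hence $\|P^{-1}\|\le2/(\delta(1-t))$.

**Positivity.** Let $p$ solve (7) with $j_r=0$, and put $E=\iota\xi-K_\epsilon p$. Take $b=p/2$ and $\alpha=\xi+\beta$ in (10). Then
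$$b=\tfrac12(A_r-1)E,\qquad \iota\alpha-X_\epsilon b=E+b=\tfrac12(A_r+1)E .$$
The second field has norm at least $\|b\|$, so (10) forces $|\xi+\beta|\ge|\beta|$. Since $M\xi=\xi+2\beta$,
$$\operatorname{Re}\langle M\xi,\xi\rangle=|\xi+\beta|^2-|\beta|^2\ge0.\qquad∎$$

## 4. Proposition 5 in higher dimensions

Translate $\Omega$ so that it lies in the ball $\mathbb B$ of diameter $d'$ centred at $0$. In this section $K$ and $B(\epsilon)$ act on $\mathcal H(\mathbb B)$. Their counterparts on $\mathcal H(\Omega)$ carry the subscript $\Omega$.

### 4.1. Decomposition by degree

We have the orthogonal sum $\mathcal H(\mathbb B)=\bigoplus_{k\ge1}\mathcal H_k$, where $\mathcal H_k$ consists of gradients of homogeneous harmonic polynomials of degree $k$. Let $\Pi_k$ be the projection onto $\mathcal H_k$. Then
$$
K=\sum_k\kappa_k\Pi_k,\qquad \kappa_k=\frac{k}{2k+n-2}\in\Big[\frac1n,\frac12\Big].
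$$
Indeed, for the unit ball and $p=\nabla h\in\mathcal H_k$, let $w=\kappa_kh$ inside and $w=\kappa_k|x|^{2-n-2k}h$ outside. Then $\nabla w-p$ is divergence free, so $\Gamma p=\nabla w$.

Split the kernel of $B_m$ into terms of degree $k-1$ in $x$ and $l-1$ in $y$, where $k+l=m$. The columns of such a term lie in $\mathcal H_k$ and its rows lie in $\mathcal H_l$. With $B_{kl}=\Pi_kB_{k+l}\Pi_l$, we obtain
$$
B(\epsilon)=\sum_{k+l\ \rm even}\epsilon^{k+l+n-2}B_{kl},\qquad B(s\epsilon)=s^nD_sB(\epsilon)D_s, \tag{11}
$$
where $D_s=\sum_ks^{k-1}\Pi_k$ and $s\in\mathbb C$, $|s|\le1$. The operator $D_s$ is a contraction, commutes with $K$, and satisfies $D_s\iota=\iota$ and $\iota^*D_s=\iota^*$. This subsection is also valid for $n=2$.

### 4.2. One inclusion

By Lemma 4, $P(0,r)=(K_\Omega^{-1}-1+A_r)K_\Omega$ has an inverse of norm at most $\delta^{-2}$. The operator
$$
T_\Omega=P(0,r)^{-1}(A_r-1)=K_\Omega^{-1}-K_\Omega^{-1}(K_\Omega^{-1}-1+A_r)^{-1}K_\Omega^{-1}
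$$
is self-adjoint, and its norm is bounded in terms of $\delta$. Let $\varrho:\mathcal H(\mathbb B)\to\mathcal H(\Omega)$ be restriction. Put $T=\varrho^*T_\Omega\varrho$ and $G=1-K$.

**Lemma 6.** *With $c=\max(\sigma-1,0)$, we have $-G^{-1}\le T\le c(1+cK)^{-1}$. Consequently*
$$\|G^{1/2}TG^{1/2}\|\le\theta,\qquad \|K^{1/2}TK^{1/2}\|\le1 .$$

*Proof.* Let $Y\ge-1$ be a bounded self-adjoint operator on $L^2(\mathbb R^n;\mathbb C^n)$. For $q\in\mathcal H(\mathbb B)$ define
$$
\mathcal E_Y(q)=\inf_{F\in\operatorname{Ran}\Gamma}\big\{\langle Y(q+F),q+F\rangle+\|F\|^2\big\}.
$$
This is nondecreasing in $Y$, and the functional is convex in $F$. If $p=Y(q-\Gamma p)$, then $F=-\Gamma p$ is a critical point, and so $\mathcal E_Y(q)=\langle p,q\rangle$.

Let $Y$ equal $A_r-1$ on $\mathcal H(\Omega)$ and zero on its orthogonal complement. Then $p=T_\Omega\varrho q$ solves this equation, so $\mathcal E_Y(q)=\langle Tq,q\rangle$. For the operator $c'\mathbf 1_{\mathbb B}$ with $c'\ge-1$, a solution is $p=c'(1+c'K)^{-1}q$. The first assertion now follows from $-\mathbf 1_{\mathbb B}\le Y\le c\mathbf 1_{\mathbb B}$.

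The norm bounds follow because, for $1/n\le\kappa\le1/2$,
$$\frac{c(1-\kappa)}{1+c\kappa}\le\frac{c(n-1)}{n+c}\le\theta,\qquad \frac{c\kappa}{1+c\kappa}\le1,\qquad\frac{\kappa}{1-\kappa}\le1.\qquad∎$$

### 4.3. Completion of the proof

Fix $\epsilon\in\mathbb D$. Choose a real $\epsilon_1<\ell/d'$ so close to $\ell/d'$ that $s=\epsilon/\epsilon_1$ satisfies $\theta|s|^n<1$. Put $B^\circ=B(\epsilon_1)$ and $\tau=\epsilon_1^n/V$. By (4),
$$
B^\circ\le K\le G,\qquad -B^\circ+\tau\iota\iota^*\le G. \tag{12}
$$

**Invertibility.** By (12), $\|G^{-1/2}B^\circ G^{-1/2}\|\le1$. Then (11) and Lemma 6 give $\|B(\epsilon)\|\le1$ and
$$\|G^{1/2}\,TB(\epsilon)\,G^{-1/2}\|\le\theta|s|^n .$$
Let $\epsilon_1\uparrow\ell/d'$. Since $1/2\le G\le1$, we get $\|(1-TB(\epsilon))^{-1}\|\le\sqrt2/(1-t^n)$.

We have $B_\Omega=\varrho B\varrho^*$ and $P(\epsilon,r)=P(0,r)(1-T_\Omega B_\Omega(\epsilon))$. Hence
$$
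P(\epsilon,r)^{-1}=\big[1+T_\Omega\varrho B(\epsilon)(1-TB(\epsilon))^{-1}\varrho^*\big]P(0,r)^{-1}, \tag{13}
$$
which gives the required bound.

**Positivity.** Put $B'=B^\circ-\frac\tau2\iota\iota^*$. By (12),
$$|\langle B'b,b\rangle|+\tfrac\tau2|\iota^*b|^2\le\langle Gb,b\rangle.$$
Consider the self-adjoint operator $(\alpha,b)\mapsto(\iota^*b,\ \iota\alpha+B'b)$ on $\mathbb C^n\oplus\mathcal H(\mathbb B)$. Its quadratic form is bounded in absolute value by $\frac2\tau|\alpha|^2+\langle Gb,b\rangle$. Multiplying it on both sides by $\operatorname{diag}(2/\tau,G)^{-1/2}$ therefore gives a contraction. That is,
$$
\tfrac\tau2|\iota^*b|^2+\|G^{-1/2}(\iota\alpha+B'b)\|^2\le\tfrac2\tau|\alpha|^2+\|G^{1/2}b\|^2 .
$$
With $\beta=\frac\tau2\iota^*b$ and $\alpha=\xi+\beta$, this becomes
$$
\|G^{-1/2}(\iota\xi+B^\circ b)\|^2\le\|G^{1/2}b\|^2+\tfrac2\tau\big(|\xi+\beta|^2-|\beta|^2\big). \tag{14}
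$$

Let $p$ solve (7) with $j_r=0$. Then $p'=\varrho^*p$ satisfies $p'=T(\iota\xi+B(\epsilon)p')$. Take $b=s^nD_sp'$. By (11),
$$b=s^nD_sTD_s(\iota\xi+B^\circ b),\qquad M\xi=\xi+2\beta .$$
Lemma 6 gives $\|G^{1/2}b\|\le\|G^{-1/2}(\iota\xi+B^\circ b)\|$. So (14) yields $\operatorname{Re}\langle M\xi,\xi\rangle=|\xi+\beta|^2-|\beta|^2\ge0$. This proves Proposition 5 and Theorem 1. ∎

## 5. The cubic lattice

The additional ingredient is a trace inequality for the region between touching spheres. Let $Q=(-1,1)^3$ and let $\mathbb B_1$ be the unit ball.

**Lemma 7.** *If $w\in H^1_{\rm loc}(\mathbb R^3)$ is $2\mathbb Z^3$-periodic and $w(-x)=-w(x)$, then*
$$\int_{\partial\mathbb B_1}|w|^2\le2\int_{Q\setminus\mathbb B_1}|\nabla w|^2 .$$

*Proof.* We may take $w$ real. Split it into components that are even or odd in each coordinate. These are orthogonal for both quadratic forms, and each nonzero component is odd in some coordinate, say $x_3$. Such a component vanishes on $x_3=0$ and, by periodicity, on $x_3=1$.

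By symmetry and density, it suffices to work in the slab $0<x_3<1$, with $w$ smooth and vanishing near both planes. After a horizontal translation, a period cell of the region between the spheres is
$$Y=\big((-1,1)^2\times(0,1)\big)\setminus\bigcup_{z=(\pm1,\pm1,0)}(z+\overline{\mathbb B_1}).$$
Let $\Sigma$ be the spherical part of $\partial Y$. We must prove $\int_Y|\nabla w|^2\ge\frac12\int_\Sigma w^2$.

If $\psi>0$ is harmonic on a region $Y'$ with outer normal $\mathbf n$, integration by parts gives
$$
\int_{Y'}|\nabla w|^2-\int_{\partial Y'}\frac{\partial_{\mathbf n}\psi}{\psi}w^2=\int_{Y'}\psi^2|\nabla(w/\psi)|^2\ge0. \tag{15}
$$
We apply this above and below the plane $x_3=2/3$.

*Above the plane*, take $\psi=1-x_3$. The ratio $\partial_{\mathbf n}\psi/\psi$ equals $0$ on the lateral faces and $3$ on the plane. On $\Sigma$ it equals $x_3/(1-x_3)\ge\frac12$.

*Below the plane*, take Appell's complex point source,
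$$\psi=\operatorname{Re}Z^{-1/2},\qquad Z=x_1^2+x_2^2+(x_3+i)^2=|x|^2-1+2ix_3,$$
with $\omega=\arg Z\in(0,\pi)$. This function is harmonic, and
$$\psi=|Z|^{-1/2}\cos(\omega/2)\ge\tfrac12|Z|^{-1/2}\sin\omega=x_3|Z|^{-3/2}>0 .$$
There are three kinds of boundary.

- On the sphere $|x-z|=1$, the identities $|z|^2=2$ and $z_3=0$ give $(x-z)\cdot\nabla Z=Z$. Since $\mathbf n=z-x$, we get $\partial_{\mathbf n}\psi/\psi=\frac12$.
- On the face $x_1=1$ we have $|x_2|\le1-\sqrt{1-x_3^2}\le x_3^2$. Thus
$$\cot\omega=\frac{x_2^2+x_3^2}{2x_3}\le\frac{x_3(1+x_3^2)}2\le\frac{13}{27}<\frac1{\sqrt3}.$$
So $\omega>\pi/3$, and $\partial_{\mathbf n}\psi=-|Z|^{-3/2}\cos(3\omega/2)\ge0$. The other lateral faces are symmetric.
- On the plane $x_3=2/3$ we have $|\partial_3\psi|\le|x_3+i|\,|Z|^{-3/2}$. So $|\partial_3\psi|/\psi\le\sqrt{13}/2<3$.

Add the two instances of (15). The lateral terms and the sum of the two terms on the plane are nonnegative. What remains is the claim. ∎

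*Proof of Theorem 2.* Here $d'=d$. All the operators of §4 commute with $p(x)\mapsto p(-x)$, and $\iota^*$ annihilates odd fields. We may therefore restrict (7) to even fields, replacing $j_r$ by its even part.

Fix $0<\epsilon_1<\ell/d$. We claim that $K_{\epsilon_1}\le2K$ on even fields $p\in\mathcal H(\mathbb B)$. Rescale so that $\epsilon_1^{-1}L=2\mathbb Z^3$ and $\mathbb B\subset\mathbb B_1$. Write $\Gamma_{\epsilon_1}p=\nabla w$, with $w$ periodic and odd. Let $\tilde w$ equal $w$ in $\mathbb B_1$ and its decaying harmonic extension outside.

Let $w_k$ be the spherical harmonic components of $w|_{\partial\mathbb B_1}$. Dirichlet's principle gives
$$\int_{\mathbb R^3\setminus\mathbb B_1}|\nabla\tilde w|^2=\sum_k(k+1)\|w_k\|^2\le\int_{\mathbb B_1}|\nabla w|^2+\int_{\partial\mathbb B_1}|w|^2 .$$
By Lemma 7, $\|\nabla\tilde w\|^2_{L^2(\mathbb R^3)}\le2\|\nabla w\|^2_{L^2(Q)}$. Therefore
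$$\|\nabla w\|_{L^2(Q)}^2=\langle p,\nabla\tilde w\rangle\le\sqrt2\,\|\Gamma p\|\,\|\nabla w\|_{L^2(Q)},$$
which proves the claim.

It follows that $-K\le B(\epsilon_1)\le K$ on even fields. Use (11) and Lemma 6, and let $\epsilon_1\uparrow\ell/d$. This gives
$$\|K^{1/2}\,TB(\epsilon)\,K^{-1/2}\|\le t^3,\qquad t=|\epsilon|d/\ell .$$
Formula (13) now yields parts (a), (c) and (d) as before. Finally,
$$M-I=\frac{\epsilon^3}{\ell^3}\,\iota^*(1-TB(\epsilon))^{-1}T\iota,\qquad \|K^{-1/2}\iota\|^2=3|\mathbb B|=\frac{\pi d^3}2 .$$
Together with Lemma 6, these give the stated bound. ∎

## 6. Proof of Theorem 3

Let $\Omega=\mathbb B$ be the unit ball and normalize $\ell=1$. The Steklov eigenvalue on $\mathcal H_k$ is $k$. Thus $T=\sum_kt_k\Pi_k$, where, with $a_k=(1/\sigma+k/r)^{-1}$,
$$
t_k=\frac{a_k-1}{1+(a_k-1)\kappa_k}=\frac{(\sigma-1)r-\sigma k}{(1+(\sigma-1)\kappa_k)r+\sigma k(1-\kappa_k)}. \tag{16}
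$$
The Neumann series and (11) give the identity of power series
$$
M-I=\frac1V\sum\ \prod_{i=0}^j\big(t_{k_i}\epsilon^{2k_i+n-2}\big)\;\iota^*B_{k_0k_1}\cdots B_{k_{j-1}k_j}\iota . \tag{17}
$$
The sum runs over all *paths* $(k_0,\dots,k_j)$ of odd positive integers with $j\ge0$ and $k_0=k_j=1$. Each power of $\epsilon$ receives finitely many terms.

We also use Rayleigh's summation by layers. For $L=\mathbb Z^{n-1}\times h\mathbb Z$,
$$
\partial_n^2S_L(x)=-\frac1h+\sum_{j\in\mathbb Z}\Phi\big(x+(0,jh)\big),\qquad \Phi(x)=\sum_{z\in\mathbb Z^{n-1}}\partial_n^2S\big(x+(z,0)\big). \tag{18}
$$
Indeed, in the horizontal Fourier series of $\Phi$, the zero mode is $\delta(x_n)$ and the rest decays exponentially as $|x_n|\to\infty$. So both sides of (18) are periodic, have mean zero, and have the same Laplacian.

### Part (a)

Take $L=\mathbb Z+ih\mathbb Z$ with $h\ge1$, or $L=\mathbb Z+e^{i\pi/3}\mathbb Z$. For even $m\ge4$ let $\gamma_m=\sum_{z\in L\setminus\{0\}}z^{-m}$.

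These Eisenstein sums are nonnegative. In the rectangular case their Fourier expansions show that $\gamma_4>0$, and that $\gamma_6$ increases with $h$ from the value $0$ at $h=1$. In the hexagonal case $\gamma_4=0$ and $\gamma_6>0$. The classical recursion for the Laurent coefficients of $\wp$ expresses every other $\gamma_m$ as a polynomial in $\gamma_4,\gamma_6$ with nonnegative coefficients.

The expansion of the Weierstrass sigma function gives $R_m(z)=-\frac{\gamma_m}{2\pi m}\operatorname{Re}z^m$ for $m\ge4$. Let $e_k=\nabla\operatorname{Re}z^k/\sqrt{\pi k}$, a unit vector of $\mathcal H_k$. Expanding $(z-w)^m$ shows that $B_{kl}e_l=b_{kl}e_k$ for odd $k,l$, where
$$
b_{kl}=\frac{\sqrt{kl}}{2(k+l)}\binom{k+l}{k}\gamma_{k+l}\ge0\quad(k+l\ge4),\qquad b_{11}=-\pi\,\partial_1^2R(0).
$$
For $k=l=1$ we used $\partial_1\partial_2R(0)=0$, which holds by reflection symmetry.

In the hexagonal case, $b_{11}=\pi/(2V)$ by rotational symmetry. In the rectangular case $\Phi(z)=\frac\pi2\operatorname{Re}\sin^{-2}(\pi z)$, so (18) and $\Delta R=-1/h$ give
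$$b_{11}=\frac{\pi^2}2\Big(\frac13-2\sum_{j\ge1}\sinh^{-2}(\pi jh)\Big)>0 .$$

Suppose that $r=\infty$ and $\sigma\ne1$, or that $1/\sigma+1/r>1$. Then the numbers $t_k=2(a_k-1)/(a_k+1)$ all have the same sign, and $\inf_k|t_k|>0$. Since all $k_i$ are odd, replacing $\epsilon$ by $i\epsilon$ in (17) has the same effect as changing the sign of every $t_k$. We may therefore assume $t_k>0$. Every path then makes a nonnegative contribution to $M_{11}$.

Let $\epsilon>1/2$. Take $k\equiv-1\pmod{12}$ and $l=k+2$. As $k\to\infty$, both $\gamma_{k+1}$ and $\gamma_{k+l}$ tend to the number of shortest vectors of $L$. So for large $k$ we have $b_{1k}>0$ and, by Stirling's formula,
$$t_kt_l\,\epsilon^{2k+2l}\,b_{kl}^2=(2\epsilon)^{4k}e^{o(k)}>1 .$$
The paths $(1,k,l,k,\dots,l,k,1)$ alone then have infinite sum. Hence the radius of convergence of $M_{11}$ is at most $1/2$, and Theorem 1 gives equality.

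For the last assertion, let $c_m(r)$ be the Taylor coefficients of $M_{11}$. By §3 they are holomorphic in $\operatorname{Re}r>0$, and $2^{-m}|c_m|\le2$ there. Suppose the radius exceeds $1/2$ for a set of $r$ of positive measure. Then there are a compact set $F\subset(0,\infty)$ of positive measure and constants $C$ and $q<1$ with $2^{-m}|c_m|\le Cq^m$ on $F$.

Choose $0<r_0<\min(1,\min F)$. Since $F$ has positive capacity, its harmonic measure $\omega$ at $r_0$, in the half-plane minus $F$, is positive. The two-constants theorem gives $2^{-m}|c_m(r_0)|\le C'q^{\omega m}$. This contradicts the case already proved, because $1/\sigma+1/r_0>1$.

### Part (b)

Let $L=\mathbb Z^2\times h\mathbb Z$, and let $e=|\mathbb B|^{-1/2}(0,0,1)\in\mathcal H_1$. By (18), as $h\to\infty$,
$$
\langle B(\tau)e,e\rangle=-\tau^3|\mathbb B|\,\partial_3^2R(0)\longrightarrow-\frac{\tau^3}{3}\sum_{z\in\mathbb Z^2\setminus\{0\}}|z|^{-3}.
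$$
By Jacobi's two-square formula, the sum equals
$$4\zeta(3/2)\,(1-3^{-3/2}+5^{-3/2}-\cdots)>4\cdot2.6\cdot0.8>8 .$$
Since $\langle Ke,e\rangle=1/3$, we can fix $h>1$ and $\tau_0\in(0,1/2)$ with $\langle(K+B(\tau_0))e,e\rangle<0$.

The family $K+B(\tau)$ is analytic, self-adjoint for real $\tau$, and a compact perturbation of $K\ge1/3$. At $\tau_0$ it therefore has an isolated negative eigenvalue of finite multiplicity whose eigenspace is not orthogonal to $e$. By Rellich's theorem [13, Chapter VII], the nearby eigenvalues and eigenvectors can be chosen analytically in $\tau$. After moving $\tau_0$ slightly, we obtain an analytic eigenvalue $-\eta(\tau)<0$ of constant multiplicity near $\tau_0$, whose eigenprojection $\Pi(\tau)$ satisfies $\Pi(\tau_0)e\ne0$.

Set $\sigma=1+1/\eta(\tau_0)$. Since $n=3$, we have $B(-\tau)=-B(\tau)$. Hence (7) gives
$$
M_{33}(-\tau,\infty)=1-\frac{\tau^3|\mathbb B|}{V}\Big\langle\big(\eta(\tau_0)+K+B(\tau)\big)^{-1}e,\,e\Big\rangle .
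$$
By the analytic Fredholm theorem, the inverse exists off a discrete set and is meromorphic in $|\tau|<1/2$. In particular $\eta$ is not constant. For real $\tau$ near $\tau_0$, the inner product equals
$$\frac{\|\Pi(\tau)e\|^2}{\eta(\tau_0)-\eta(\tau)}+O(1).$$
Thus $M_{33}(\cdot,\infty)$ has a pole at $-\tau_0$, and its radius of convergence is at most $\tau_0<1/2$.

### Part (c)

By (16), $t_k$ is a nonconstant Möbius function of $r$, with pole at
$$r_k=-\Big(\frac1{\sigma k}+\frac1{k+n-2}\Big)^{-1}.$$
These points are distinct and tend to $-\infty$.

By the mean value property, $B_{k1}\iota\xi=-|\mathbb B|\,\nabla^2R_{k+1}\,\xi$. The function $R$ is not a polynomial near $0$, because it continues analytically up to the nonzero lattice points and is unbounded near them. So $B_{k1}\ne0$ for infinitely many odd $k\ge3$. For all but at most one of these, $t_1(r_k)\ne0$.

For such a $k$, put $m=2k+3n-2$. The only path in (17) that contributes to $C_m$ and visits $k$ is $(1,k,1)$. It contributes
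$$V^{-1}\,t_1^2\,t_k\,\|B_{k1}\iota\|_{\rm HS}^2$$
to $\operatorname{tr}C_m$. Hence the rational function $\operatorname{tr}C_m(r)$ has a pole at $r_k$.

If $M(\epsilon,1/\tau)$ were analytic at $(0,0)$, all the rational functions $C_m(r)$ would be holomorphic in one common region $|r|>r_0$. This contradicts $r_k\to-\infty$. ∎
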